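\documentclass[a4paper, reqno, oneside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{againA}{Theorem~\ref{thm:cat}}
\newtheorem*{againB}{Theorem~\ref{thm:outer}}
\newtheorem*{againC}{Theorem~\ref{thm:cubic}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Hamiltonicity in locally finite graphs]{Hamiltonicity in locally finite graphs: three short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heuer's theorem that a locally finite connected graph on at least three vertices with a spanning topological caterpillar has a Hamiltonian square. The Hamilton circle is read off from a spanning tree containing the caterpillar, with no recursive construction.

We also simplify the proofs of the two accompanying theorems of Heuer: the characterisation of locally finite $2$-connected graphs with no $K^4$ or $K_{2,3}$ minor, and the existence of a uniquely Hamiltonian infinite graph whose vertices and ends all have degree~$3$.
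\end{abstract}

\maketitle

\section{Introduction}

A locally finite connected graph $G$ and its ends form a compact space $|G|$, the Freudenthal compactification of $G$. Following Diestel and K\"uhn~\cite{DK}, one lets the \textit{circles} of this space, its subspaces homeomorphic to $S^1$, play the role of cycles. A circle through all vertices is a \textit{Hamilton circle}, and $G$ is \textit{Hamiltonian} if it has one.

Squares of graphs were an early test of this notion. Fleischner~\cite{Fl} proved that finite $2$-connected graphs have Hamiltonian squares, and Georgakopoulos~\cite{Ge} proved the same for locally finite ones. For finite trees the situation is described by a theorem of Harary and Schwenk. Recall that a tree is a \textit{caterpillar} if its non-leaves form a path.

\begin{theorem}[\cite{HS}]\label{thm:HS}
A finite tree on at least three vertices has a Hamiltonian square if and only if it is a caterpillar.
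\end{theorem}

In particular, a spanning caterpillar makes the square of a finite graph on at least three vertices Hamiltonian. Heuer extended this to \textit{topological caterpillars}, in which the path is replaced by an arc of $|G|$. This arc may pass through uncountably many ends.

\begin{theorem}[{\cite[Thm.~1.5]{He}}]\label{thm:cat}
Let $G$ be a locally finite connected graph on at least three vertices. If $|G|$ contains a spanning topological caterpillar, then $G^2$ is Hamiltonian.
\end{theorem}

Our main purpose is to give a short proof of Theorem~\ref{thm:cat}. We know of no earlier proof other than the original one. The difficulty is that the cycle of Harary and Schwenk runs along the caterpillar twice, whereas a circle may pass through each end only once. Heuer overcomes this by growing two arcs in infinitely many steps, bypassing ends by finite paths of $G$. We instead extend the caterpillar to an ordinary spanning tree, go out along the arc, and return inside the tree. The return journey meets no end on its way, and the tree determines where the leaves are to be inserted.

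Two further theorems are proved in~\cite{He}, and we shorten their proofs as well. The first concerns the graphs with no $K^4$ or $K_{2,3}$ minor, which in the finite case are the outerplanar ones~\cite{CH}.

\begin{theorem}[{\cite[Thm.~1.8]{He}}]\label{thm:outer}
For a locally finite connected graph $G$ the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $G$ is $2$-connected and has no $K^4$ or $K_{2,3}$ minor.
\item Some embedding of $|G|$ in a closed disk maps a Hamilton circle onto the boundary.
\end{enumerate}
Such a graph has only one Hamilton circle.
\end{theorem}

\noindent That these graphs are Hamiltonian was shown earlier by Chan~\cite{Ch}. Like Heuer, we build the embedding in stages. Our stages are cycles of $G$ itself, so that no contraction minors have to be embedded and no edge is ever redrawn.

The last theorem answers a question of Mohar. By a theorem of Smith (see~\cite{Tu}), it has no finite counterpart.

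\begin{theorem}[{\cite[Thm.~1.11]{He}}]\label{thm:cubic}
There is an infinite connected cubic graph with exactly one Hamilton circle in which every end has vertex-degree and edge-degree~$3$.
\end{theorem}

\noindent Heuer's example is obtained by repeatedly substituting the Tutte fragment~\cite{Tu} for vertices, and Pitz~\cite{Pi} found a version with only two ends. Both rely on an enumeration of Hamilton paths in that fragment. We keep their plan, in Pitz's two-ended form, but use a smaller fragment which is analysed in a few lines.

Section~2 contains definitions and three standard facts. Theorems~\ref{thm:cat}, \ref{thm:outer} and~\ref{thm:cubic} are proved in Sections~3, 4 and~5, which are independent of each other. No result of~\cite{He} is used.

\section{Preliminaries}

Graphs are simple, and our terminology is that of~\cite{Di}. In this section $G$ is locally finite and connected. We write $N[v]$ for the set consisting of a vertex $v$ and its neighbours. The \textit{square} $G^2$ is the graph on $V(G)$ in which two vertices are adjacent if their distance in $G$ is $1$ or $2$. Thus every $N[v]$ is a clique of $G^2$.

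An \textit{end} is a class of rays, two rays being equivalent if no finite vertex set separates their tails. Its \textit{vertex-degree} (\textit{edge-degree}) is the supremum of the sizes of sets of disjoint (edge-disjoint) rays in it. For an end $\omega$ and a finite set $U\subseteq V(G)$, let $C(U,\omega)$ be the component of $G-U$ in which the rays of $\omega$ have their tails.

The space $|G|$ consists of the $1$-complex $G$, which is open in it, and the ends. It is compact and Hausdorff~\cite[Ch.~8]{Di}. We write $\overline H$ for the closure of a subgraph $H$. The set $\overline{C(U,\omega)}$ consists of $C(U,\omega)$ and the ends having a ray in it, and these sets form a basis of closed neighbourhoods of $\omega$.

An \textit{arc} is a subspace of $|G|$ homeomorphic to $[0,1]$. The endpoints of our arcs will always be vertices or ends. Such an arc contains every edge whose interior it meets. It contains one edge at an endpoint that is a vertex, and two edges at each of its other vertices.

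Let $T\subseteq G$ be a forest and $L$ its set of \textit{leaves}, the vertices of degree~$1$. Then $\overline T$ is a \textit{topological caterpillar} if it is connected and contains no circle, and $\overline{T-L}$ is an arc. It is \textit{spanning} if $V(T)=V(G)$.

The following two well-known lemmas are all we need for Theorem~\ref{thm:cat}.

\begin{lemma}\label{lem:tree}
Let $S$ be a spanning tree of $G$, and let $a\neq b$ each be a vertex or an end of $G$. Then $S$ contains a path, ray or double ray $P$ such that $\overline P$ is an $a$--$b$ arc.
\end{lemma}

\begin{proof}
Choose a root $r$. Given a ray $R$ of $G$, we can move upwards from $r$ forever, always to a vertex above which there are infinitely many vertices of $R$. Every finite vertex set misses the subtree above some vertex of the resulting ray, so this ray is equivalent to $R$. Hence $S$ contains a path or ray from $r$ to $a$, and one from $r$ to $b$. The edges lying in exactly one of the two form $P$.
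\end{proof}

\begin{lemma}\label{lem:ends}
Distinct ends of $G$ are contained in distinct ends of $G^2$.
\end{lemma}

\begin{proof}
Suppose a finite set $U$ separates the tails of two rays in $G$. The set $U'=\bigcup_{u\in U}N[u]$ is finite, and every edge of $G^2-U'$ joins vertices of the same component of $G-U$. So $U'$ separates the tails in $G^2$.
\end{proof}

In Sections~4 and~5 we also use two basic separation properties of $|G|$.

\begin{lemma}[{see \cite[Ch.~8]{Di}}]\label{lem:sep}\leavevmode
\begin{enumerate}[\normalfont(i)]
\item If a connected subset of $|G|$ avoids a finite set $U\subseteq V(G)$, then all its vertices lie in one component of $G-U$.
\item A Hamilton circle contains a positive even number of edges from every finite non-empty cut.
\end{enumerate}
\end{lemma}

\section{Squares and topological caterpillars}

We first describe how a closed curve in $|G|$ can be turned into a Hamilton circle of $G^2$. Shortcutting a closed walk at repeated vertices is familiar from proofs of Fleischner's theorem, and Georgakopoulos~\cite{Ge} applied it to curves that pass through each end only once. Our version also lets the curve pick up neighbouring vertices.

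A \textit{round trip} is a continuous map $\sigma\colon S^1\to|G|$ which traverses an arc, returns to its starting point along a second arc, and takes no end as a value twice. The two arcs may share vertices and edges. A point $t\in S^1$ is a \textit{visit} if $\sigma(t)$ is a vertex. Every visit has a previous and a next visit, and between consecutive visits $\sigma$ traverses one edge.

\begin{lemma}\label{lem:lists}
Let $G$ be a locally finite connected graph on at least three vertices, and let $\sigma$ be a round trip. Suppose that every visit $t$ is given a possibly empty list $W_t$ of vertices from $N[\sigma(t)]$ such that the following hold:
\begin{enumerate}[\normalfont(i)]
\item Every vertex of $G$ occurs exactly once in the lists taken together.
\item If $t$ is the next visit after $s$, then $W_s$ ends with $\sigma(s)$ or $W_t$ begins with $\sigma(t)$.
\end{enumerate}
Then $G^2$ is Hamiltonian.
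\end{lemma}

\begin{proof}
Read the lists in the order of the visits. By~(ii), no two consecutive lists are empty. Any two successive entries lie in a common set $N[v]$ and are therefore adjacent in $G^2$. Indeed, this is clear within a list and follows from~(ii) for consecutive lists. If an empty list $W_t$ lies between the two entries, then both are neighbours of $\sigma(t)$, again by~(ii).

Let $Z\subseteq S^1$ be the closed set of points mapped to ends. Visits can accumulate only in $Z$. If $Z=\emptyset$, there are thus finitely many visits, and the lists spell out a Hamilton cycle of $G^2$. Otherwise each component of $S^1\setminus Z$ is an open interval, which its visits divide into a two-way infinite sequence of subintervals.

For each visit $t$, mark $|W_t|$ points between $t$ and the next visit, and label them in order with the entries of $W_t$. Define $\tau\colon S^1\to|G^2|$ as follows. A marked point goes to its label. The interval between two successive marked points goes homeomorphically onto the edge of $G^2$ joining their labels. A point $z\in Z$ goes to the end of $G^2$ containing $\sigma(z)$. By~(i) and Lemma~\ref{lem:ends}, the map $\tau$ is injective and its image contains every vertex. It is clearly continuous outside $Z$.

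To check continuity at $z\in Z$, put $\omega=\sigma(z)$ and let $U\subseteq V(G)$ be finite. Let $K$ be the component of $G^2-U$ containing $C(U,\omega)$, and let $U'$ be the finite set of vertices at distance at most $3$ from $U$ in $G$. All $t$ near $z$ satisfy $\sigma(t)\in\overline{C(U',\omega)}$. We show that they also satisfy $\tau(t)\in\overline K$, the closure being taken in $|G^2|$. This is clear for $t\in Z$. For $t\notin Z$, let $s$ be the last visit up to and including $t$, so that $\sigma(s)\in C(U',\omega)$. The point $\tau(t)$ lies on an edge whose endvertices are listed at most two visits away from $s$. These endvertices have distance at most $3$ from $\sigma(s)$ in $G$, so they lie in $C(U,\omega)\subseteq K$, as required.

Hence $\tau$ is a continuous injection of $S^1$ into a Hausdorff space, and its image is a Hamilton circle.
\end{proof}

We can now prove the main theorem, which we state again.

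\begin{againA}
Let $G$ be a locally finite connected graph on at least three vertices. If $|G|$ contains a spanning topological caterpillar, then $G^2$ is Hamiltonian.
\end{againA}

\begin{proof}
Let $\overline T$ be the caterpillar and $A=\overline{T-L}$ its arc. As $\overline T$ is connected and has at least three vertices, no edge of $T$ joins two leaves. So every leaf is attached in $T$ to a vertex of $A$. At each endpoint of $A$ to which leaves are attached, prolong $A$ to one of them. Now nothing outside $A$ is attached to its endpoints, which we call $a$ and $b$.

Extend the forest $T$ to a spanning tree $S$ of $G$, and take $P\subseteq S$ as in Lemma~\ref{lem:tree}. Since $\overline P$ contains no ends except possibly $a$ and $b$, going from $a$ to $b$ along $A$ and back along $\overline P$ is a round trip.

Colour the vertices of $P$ alternately black and white. For a vertex $v\notin P$, let $p(v)$ be the neighbour of $v$ on the path in $S$ from $v$ to $P$. For a vertex $v\in A$, let $L_v$ list, in any order, the leaves of $T$ attached to $v$ that lie on neither $A$ nor $P$.

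If $a$ or $b$ is a vertex, it is visited once, and its list consists of that vertex alone. The visits to any other vertex $v$ receive the following lists.
\[
\begin{array}{l|c|c}
\text{position of } v & \text{visit along } A & \text{visit along } P\\ \hline
\text{on $A$ and $P$, black} & v & L_v\\
\text{on $A$ and $P$, white} & L_v & v\\
\text{on $P$ only} & \text{--} & v\\
\text{on $A$ only, entered from $p(v)$} & v,\,L_v & \text{--}\\
\text{on $A$ only, not entered from $p(v)$} & L_v,\,v & \text{--}
\end{array}
\]
Every vertex is listed exactly once, so it remains to check condition~(ii) of Lemma~\ref{lem:lists} for every traversal of an edge.

An edge of $P$ has a white endvertex, whose list along $P$ is that vertex alone. If the edge also lies on $A$, then its black endvertex serves in the same way along $A$.

Now let $uv$ be an edge of $A$ that is not in $P$, traversed from $u$ to $v$. It is an edge of the tree $S$ outside the subtree $P$, so $u=p(v)$ or $v=p(u)$. In the first case $v$ is entered from $p(v)$, and its list begins with $v$. In the second case $u$ is not entered from $p(u)$, and its list ends with $u$. Thus Lemma~\ref{lem:lists} applies.
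\end{proof}

We close this section by comparing the proof with the original one. The first two rows of the table are the pattern of Harary and Schwenk, and the use of paths of $G$ to bypass ends is already in~\cite{He}. There, however, a new path is needed at each step of a recursion, and it has to be found within a prescribed interval of the caterpillar. The components of $T$ that it meets are covered by paths and rays in several ways, depending on parities, and compatible covers are selected by splitting vertices in a sequence of auxiliary Eulerian multigraphs. Choosing a single $P$ inside a spanning tree that contains $T$ makes all of these steps unnecessary.

\section{Graphs with no $K^4$ or $K_{2,3}$ minor}

The proof of Theorem~\ref{thm:outer} rests on the following familiar description of how such a graph is attached to one of its finite cycles.

\begin{lemma}\label{lem:bridges}
Let $C$ be a cycle in a $2$-connected graph $G$ with no $K^4$ or $K_{2,3}$ minor. Then the neighbours of any component $K$ of $G-C$ are the two endvertices of an edge $e_K$ of $C$, and distinct components give distinct edges. Moreover, no two chords of $C$ cross.
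\end{lemma}

\begin{proof}
By $2$-connectedness, $K$ has at least two neighbours. Three neighbours would give a $K^4$ minor, and so would two crossing chords. Two neighbours that are not consecutive on $C$ would give a $K_{2,3}$ minor, and so would two components with the same edge.
\end{proof}

\begin{againB}
For a locally finite connected graph $G$ the following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $G$ is $2$-connected and has no $K^4$ or $K_{2,3}$ minor.
\item Some embedding of $|G|$ in a closed disk maps a Hamilton circle onto the boundary.
\end{enumerate}
Such a graph has only one Hamilton circle.
\end{againB}

\begin{proof}
Assume~(ii). A circle stays connected when a point is deleted, so $G$ is $2$-connected by Lemma~\ref{lem:sep}(i). Every finite subgraph of $G$ stays planar when all its vertices are joined to a new vertex outside the disk. As $K^5$ and $K_{3,3}$ are not planar, $G$ has no $K^4$ or $K_{2,3}$ minor.

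Now assume~(i). Starting with any cycle $C_0$, we define cycles $C_n$ as follows. Say that the components of $G-C_n$ have \textit{level} $n$. Obtain $C_{n+1}$ from $C_n$ by replacing, for every $K$ of level $n$, the edge $e_K$ with a path $Q_K$ of length at least $2$ whose inner vertices lie in $K$. A vertex of $C_n$ with a neighbour outside $C_n$ has more neighbours on $C_{n+1}$ than on $C_n$. Since $G$ is locally finite and connected, every vertex therefore lies on $C_n$ for all large $n$.

A component $K'$ of level $n+1$ lies in some $K$ of level $n$, and it has a neighbour in the interior of $Q_K$ because $K$ is connected. So $e_{K'}$ is an edge of $Q_K$. In particular, an edge that lies in two successive cycles lies in all later ones. We call such edges \textit{permanent}. Once a vertex and all its neighbours lie on $C_n$, both its edges on $C_n$ are permanent.

Place the vertices of $C_0$ in their cyclic order on the boundary $\partial D$ of a closed disk $D$, so that every edge $e$ of the cycle corresponds to a closed arc $I_e$ of $\partial D$. Whenever $e_K$ is replaced by $Q_K$, divide $I_K:=I_{e_K}$ into equal arcs, one for each edge of $Q_K$, and place the inner vertices of $Q_K$ in order at the division points. For $K'\subseteq K$ as above, $I_{K'}$ lies in $I_K$ and is at most half as long.

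We extend this placement to a map $\varphi\colon|G|\to D$. Map each permanent edge $e$ onto $I_e$, and all other edges onto straight segments. An end $\omega$ determines nested components $K_n=C(V(C_n),\omega)$, and we map it to the unique point of $\bigcap_n I_{K_n}$. The map $\varphi$ is continuous on the $1$-complex $G$. It is continuous at $\omega$ because $\varphi(\overline{K_n})$ lies in the convex hull of $I_{K_n}$.

Let $X\subseteq\partial D$ be the union of the arcs of the permanent edges; it contains the images of all vertices. A point of $X$ lies in no $I_K$ with $K$ of sufficiently high level, so it is not the image of an end. A point of $\partial D\setminus X$ lies, for every $n$, in $I_{K_n}$ for exactly one $K_n$ of level $n$, and these components are nested. The set $\bigcap_n\overline{K_n}$ is non-empty by compactness, and it consists of a single end because the sets $V(C_n)$ exhaust $V(G)$. So $\varphi$ maps the ends bijectively onto $\partial D\setminus X$. No two straight edges cross, by Lemma~\ref{lem:bridges} applied to $C_n$ for large $n$. Hence $\varphi$ is injective, and thus an embedding. The Hamilton circle $C=\varphi^{-1}(\partial D)$ is as required in~(ii).

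Finally, let $xy$ be an edge of any Hamilton circle $H$. Deleting this edge and its endvertices leaves $H$ connected, so $G-\{x,y\}$ is connected by Lemma~\ref{lem:sep}(i). An edge that is not permanent, on the other hand, is a chord of $C_n$ for all large $n$ and is crossed by no edge, so its endvertices separate $G$. Hence all edges of $H$ are permanent. Thus $H\subseteq C$, and $H=C$ since both are circles.
\end{proof}

\begin{remark}
The last paragraph shows that an edge $xy$ lies in $C$ if and only if $G-\{x,y\}$ is connected. Unless $G\cong K^3$, this says that $G/xy$ is $2$-connected. So we also recover the description of $C$ by contractible edges given in~\cite{Ch} and~\cite[Cor.~1.9]{He}.
\end{remark}

\section{A uniquely Hamiltonian cubic graph}

We start from the Petersen graph, described as a hexagon $123456$ together with the paths $1a4$, $2b5$, $3c6$ and a vertex $z$ adjacent to $a$, $b$ and $c$. Let us recall the textbook reason why it has no Hamilton cycle $v_0v_1\dots v_9$. As the girth is $5$, the five chords cannot all join opposite vertices, so we may assume that $v_0v_4$ is a chord. But then every possible chord at $v_5$ closes a cycle of length at most~$4$.

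Subdivide the edge $zc$ by a vertex $x$ and the edge $a4$ by a vertex $y$, and add the edge $xy$. This standard way of forcing an edge gives a cubic graph $M$ on twelve vertices. It has the Hamilton cycle
\[ Q = x\,y\,4\,3\,c\,6\,5\,b\,2\,1\,a\,z\,x . \]

\begin{lemma}\label{lem:M}
Every Hamilton cycle of $M$ contains $xy$. The only one that contains both $xz$ and $12$ is $Q$.
\end{lemma}

\begin{proof}
A Hamilton cycle avoiding $xy$ would yield one of the Petersen graph. Now consider one that contains $xz$ and $12$. It avoids $xc$. It also avoids $ya$, as otherwise replacing $zxya$ by the edge $za$ would again yield a Hamilton cycle of the Petersen graph. So it contains the paths $3c6$ and $4yxza1$. It then avoids $zb$ and contains $2b5$. Its remaining edges form a perfect matching of the hexagon, which must be $\{12,34,56\}$.
\end{proof}

\begin{againC}
There is an infinite connected cubic graph with exactly one Hamilton circle in which every end has vertex-degree and edge-degree~$3$.
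\end{againC}

\begin{proof}
Take disjoint copies $B_0,B_1,\dots$ of the connected graph $B=M-\{x,1\}$, writing $v_n$ for the copy of $v$ in $B_n$. For every $n\geq0$ add the edges
\[ 2_ny_{n+1},\qquad a_nz_{n+1},\qquad 6_nc_{n+1}. \]
Take a second such chain $B'_0,B'_1,\dots$, and join the two chains by the edges
\[ y_0z'_0,\qquad z_0y'_0,\qquad c_0c'_0. \]
The resulting graph $G$ is connected and cubic, and it has two ends. The cuts between successive copies of $B$ have three edges, so both ends have edge-degree at most~$3$. The disjoint paths $ya$, $zb2$ and $c6$ of $B$ combine to three disjoint rays in each end. So all vertex- and edge-degrees of ends are~$3$.

The two paths $y43c65b2$ and $za$ of $Q-\{x,1\}$ partition $V(B)$. Their copies combine to two disjoint double rays which cover $V(G)$, each running from one end to the other. The closure of their union is a Hamilton circle.

Let $H$ be any Hamilton circle. For a copy of $B$, contract the two components of the rest of $G$ to vertices $x$ and $1$, where $x$ stands for the component containing the other chain. This gives a copy of $M$, whose cuts are finite cuts of $G$. By Lemma~\ref{lem:sep}(ii), the edges of $H$ form a connected $2$-regular spanning subgraph of it, that is, a Hamilton cycle. Denote this cycle by $H_n$ for $B_n$, and by $H'_n$ for $B'_n$.

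By Lemma~\ref{lem:M}, all these cycles contain $xy$. The edge $xy$ of $H'_0$ is the edge $xz$ of $H_0$, and the edge $xy$ of $H_{n+1}$ is the edge $12$ of $H_n$. So $H_0=Q$ by Lemma~\ref{lem:M}. If $H_n=Q$, then its edge $1a$ is the edge $xz$ of $H_{n+1}$, and so $H_{n+1}=Q$. Hence $H_n=Q$ for all $n$, and by symmetry $H'_n=Q$ for all $n$. This determines $H$.
\end{proof}

\end{document}
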